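\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Socially Fair Clustering: A $(3+\eps)$-Approximation\\ in Optimal Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the running time of a constant-factor approximation for $\ell_p$-Socially Fair Clustering must depend on the number of groups $\ell$. \citet{AMS} recently obtained a factor of about $31.7$ in time $2^{O(\ell^2\log\ell)}n^{O(1)}$. We prove the following for all fixed $p\ge1$ and $\eps>0$.
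\begin{enumerate}
\item There is a deterministic $(3+\eps)$-approximation that runs in time $2^{O(\ell)}n^{O(1)}$, and hence in polynomial time for $O(\log n)$ groups. Unless $\mathrm{P}=\mathrm{NP}$, no constant smaller than $3$ works for all $p$.
\item Under the Exponential Time Hypothesis, no constant factor is achievable in time $2^{o(\ell)}n^{O(1)}$.
\item With $k+O(\ell)$ centers, the factor $((3^p+1)/2)^{1/p}+\eps$ is achievable in polynomial time for every $\ell$. With $k+o(\ell)$ centers, every constant factor is NP-hard.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Overview}
A clustering of small total cost may still serve some part of the population badly. Socially Fair Clustering \citep{ABV,GSaV} guards against this by judging a solution by the group that it serves worst. The same objective arose earlier in robust optimization \citep{AGGN}.

The input consists of an $n$-point metric space $(X,d)$, candidate centers $F\subseteq X$, an integer $k$, and weight functions $w_1,\dots,w_\ell:X\to\mathbb{R}_{\ge0}$, one per group. In \emph{$\ell_p$-Clustering} we look for a set $C\subseteq F$ of at most $k$ centers that minimizes
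\begin{equation}\label{eq:objective}
\max_{i\in[\ell]}\ \cost_i(C)^{1/p},\qquad\text{where}\quad \cost_i(C)=\sum_{u\in X}w_i(u)\,d(u,C)^p .
\end{equation}
The cases $p=1$ and $p=2$ are the fair versions of $k$-median and $k$-means. All approximation factors below refer to~\eqref{eq:objective}.

The problem has no constant-factor approximation in polynomial time when $\ell$ is unrestricted, under a standard complexity assumption. This paper asks how many groups a constant-factor algorithm can handle, and how small the constant can be.

\subsection{Known results}
\citet{MV} gave a polynomial-time $O(\log\ell/\log\log\ell)^{1/p}$-approximation, which matches the hardness result of \citet{BCMN}. \citet{GJ} obtained a $(3+\eps)$-approximation in fixed-parameter tractable (FPT) time with parameter $k$.

For few groups and arbitrary $k$, \citet{GSV} gave a $(5+2\sqrt6)$-approximation with $k+\ell$ centers in polynomial time, and a $(5+2\sqrt6+\eps)$-approximation with $k$ centers in time $n^{O(\ell^2)}$. The first constant factor in FPT time with parameter $\ell$ is due to \citet{AMS}. Their main theorem gives the factor $17+6\sqrt6+\eps\approx31.7$ in time $2^{O(\ell^2\log\ell)}n^{O(1)}$. For $p=1$, they also obtain the factor $11+\eps$ with a larger running time, and the factor $3+\eps$ with $k+f(\ell,1/\eps)$ centers.

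\subsection{Other related work}
With a single group, it is NP-hard to beat the factor
\begin{equation}\label{eq:hardness}
\bigl(1+(3^p-1)/e\bigr)^{1/p},
\end{equation}
by the standard reduction from Maximum Coverage \citep{Feige,JMS}. \citet{CGLSS} gave a $(2+\eps)$-approximation for $k$-median, and \citet{OpenAI} reached $1+2/e+\eps$. \citet{BGHLWW} obtained the factor $((3^p+1)/2)^{1/p}+\eps$ for every fixed $p$ by iterative randomized rounding, and we build on their procedure. The last two results remove $t$ surplus centers by the reduction of \citet{LS}, which takes time $n^{O(t)}$. Deterministic rounding guided by a potential was recently used for facility location by \citet{HMM}.

\subsection{Our results}
Throughout, $p\ge1$ and $\eps>0$ are fixed. Constants in $O(\cdot)$ may depend on them, except that the exponent in $n^{O(1)}$ is absolute in all our algorithms. All our algorithms are deterministic.

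\subsubsection{Single-exponential FPT algorithm}
Our main theorem improves both the factor and the running time of \citet{AMS}.

\begin{theorem}\label{thm:main}
$\ell_p$-Clustering has a $(3+\eps)$-approximation algorithm with running time $2^{O(\ell)}n^{O(1)}$.
\end{theorem}

The factor also improves on the $n^{O(\ell^2)}$-time algorithm of \citet{GSV}. Since~\eqref{eq:hardness} tends to $3$ as $p$ grows, $3$ is the smallest constant for which the theorem can hold for all $p$, unless $\mathrm{P}=\mathrm{NP}$. We do not determine the best factor for an individual $p$; it lies between~\eqref{eq:hardness} and $3$.

One ingredient of the proof is an approximation scheme for closing centers.

\begin{theorem}\label{thm:close}
Given $C\subseteq F$ with $|C|=k+t$, one can find in time $2^{O(\ell+t)}n^{O(1)}$ a $k$-element subset of $C$ whose objective is within a factor $1+\eps$ of the best such subset. Consequently, a $\rho$-approximate solution with $k+t$ centers yields a $(1+\eps)(\rho+2)$-approximate solution with $k$ centers.
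\end{theorem}

The corresponding procedure of \citet{AMS} gives the factor $3\rho+2+\eps$ in time $2^{O(\ell t\log(2t))}n^{O(1)}$, for constant $\rho$.

\subsubsection{Bicriteria approximation}
The other ingredient is a rounding algorithm. By itself, it gives the factor $2+\eps$ for $p=1$ and $\sqrt5+\eps$ for $p=2$, using few additional centers.

\begin{theorem}\label{thm:bicriteria}
For $\ell_p$-Clustering, a $\bigl(((3^p+1)/2)^{1/p}+\eps\bigr)$-approximate solution with $k+O(\ell)$ centers can be found in polynomial time.
\end{theorem}

\subsubsection{Matching lower bounds}
The dependence on $\ell$ in Theorems~\ref{thm:main} and~\ref{thm:bicriteria} cannot be improved, even if we allow an arbitrarily large constant factor. As usual, $o(\ell)$ means $\ell/\omega(\ell)$ for a computable, nondecreasing, unbounded function $\omega$.

\begin{theorem}\label{thm:lower}
Fix $p\ge1$ and $\rho\ge1$.
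\begin{enumerate}
\item Under the Exponential Time Hypothesis (ETH), $\ell_p$-Clustering has no $\rho$-approximation with running time $2^{o(\ell)}n^{O(1)}$.
\item For some $\delta>0$, finding a $\rho$-approximate solution with at most $k+\delta\ell$ centers is NP-hard.
\end{enumerate}
\end{theorem}

Padding an instance with points of weight zero shows that item 1 also excludes polynomial time for $\ell=\omega(n)\log n$. Thus, under ETH, polynomial-time constant-factor approximation is possible exactly up to $\ell=O(\log n)$.

\section*{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the arguments. Section~\ref{sec:fpt} proves Theorems~\ref{thm:main} and~\ref{thm:bicriteria}, assuming Theorem~\ref{thm:close}, which is proved in Section~\ref{sec:close}. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
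Let $\OPT$ be the optimal value of~\eqref{eq:objective}. We assume $2\le k<|F|$, as the other cases are trivial. As is customary, we treat the numbers $d(u,c)^p$ as given and suppress factors polynomial in the bit length of the input. We write $\Ball(u,r)=\{c\in F:d(u,c)\le r\}$, and call $y(S)=\sum_{c\in S}y_c$ the \emph{mass} of $S$.

A \emph{fractional solution} is a pair $(x,y)$ with $0\le x_{uc}\le y_c\le1$ and $\sum_{c\in F}x_{uc}=1$ for all $u\in X$. We view $x_u$ as a distribution on $F$ and define
\[
\cost_i(x)=\sum_{u,c}w_i(u)\,x_{uc}\,d(u,c)^p,\qquad
e_u=\sum_c x_{uc}(1-y_c),\qquad
Q(y)=\sum_c y_c(1-y_c).
\]
The quantities $e_u$ and $Q(y)$ vanish on integral solutions. Let $B\le\OPT^p$ be the minimum of $\max_i\cost_i(x)$ over fractional solutions with $y(F)=k$. It is the value of a linear program. If $B=0$, then every point of positive weight is a fully open center and we are done, so we assume $B>0$.

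We use the following constructions.

\begin{theorem}[\citealp{NSS}]\label{thm:nss}
Let $S$ be a set of size $m\ge2$ and let $t\ge1$. Each of the following can be constructed with size $2^{O(t)}\log m$ in time $2^{O(t)}m^{O(1)}$:
\begin{enumerate}
\item a \emph{$t$-perfect hash family}: a family of maps $S\to[t]$ such that every $t$-element subset of $S$ is mapped injectively by one of them;
\item a \emph{$t$-universal family}: a family of subsets of $S$ such that for all $Z'\subseteq Z\subseteq S$ with $|Z|\le t$, one of them intersects $Z$ exactly in $Z'$.
\end{enumerate}
\end{theorem}

\section{Proof Overview}\label{sec:overview}
\subsection{FPT approximation for $\ell_p$-Clustering (Section~\ref{sec:fpt})}
Applying Theorem~\ref{thm:close} to the output of Theorem~\ref{thm:bicriteria} would add up the two losses. We show that only one of them has to be paid. After preprocessing the LP solution, we look at $Q(y)$. If $Q(y)$ exceeds a large multiple of $\ell$, we can cheaply remove enough mass to make room for the surplus centers in advance. Otherwise, $y$ is so close to integral that we can round it with $O(\ell)$ surplus centers and almost no loss, and closing them gives the factor $1+2$. Case distinctions in this spirit appear in \citet{LS} and \citet{CGLSS}.

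The rounding uses the moves of \citet{BGHLWW}: open one center and close some of its fractional neighbors. Their analysis bounds the expected cost of every point. We need bounds for all groups at once, and we cannot afford the factor $\log\ell$ in the number of surplus centers that a union bound would cost. Instead, we give every group a budget and add a logarithmic barrier for that budget to the total mass. We show that some move does not increase this sum. Each barrier starts at $O(1)$ and stays nonnegative, so each group costs us $O(1)$ centers. Barrier potentials are familiar from sparsification and discrepancy minimization \citep{BSS,BLV}.

\subsection{Closing centers (Section~\ref{sec:close})}
Following \citet{AMS}, we use color coding \citep{AYZ} to make the cost of closing centers additive. We make the red (closable) centers rare, so that most displaced points keep access to their best remaining center. We then have to select $t$ vectors in $\mathbb{R}^\ell_{\ge0}$ with a small sum. We do this by a dynamic program that discards similar partial solutions, as in the computation of approximate Pareto sets \citep{PY}. The new feature is that each coordinate has its own precision, which is increased only when needed. A second barrier argument shows that $O(1)$ bits per coordinate suffice on average.

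\subsection{Lower bounds (Section~\ref{sec:lower})}
As in \citet{BCMN}, we use a uniform metric, in which only the points that are not centers pay. These points encode a labeling of a Label Cover instance. Groups built from perfect hash families, in the manner of the partition systems of \citet{Feige}, detect inconsistent labels. The number of groups is only logarithmic in the alphabet size.

\section{FPT algorithm for $\ell_p$-socially fair clustering}\label{sec:fpt}
\subsection{Preprocessing and rounding}
The algorithm rests on two lemmas, which we prove in Sections~\ref{sec:prep} and~\ref{sec:round}. The first gives every point a fallback radius, such that moving the non-integral part of each assignment out to that radius has bounded total cost.

\begin{lemma}\label{lem:prep}
Let $\tau\in(0,1/100]$ and $\theta=\tau^p$. In polynomial time, one can find a fractional solution $(x,y)$ and radii $R_u\ge0$ such that for all $i\in[\ell]$ and $u\in X$:
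\begin{enumerate}
\item $y(F)\le k+2\ell$ and $\cost_i(x)\le(1+30\tau)^pB$;
\item $x_u$ is supported on $\Ball(u,3R_u)$, and this ball contains a center with $y_c=1$ or has mass at least $1+\theta$;
\item $\sum_{v\in X} w_i(v)R_v^p\,e_v\le B/\theta^2$.
\end{enumerate}
\end{lemma}

The second trades the approximation factor against the number of centers. Let $\alpha_p=(3^p+1)/2$.

\begin{lemma}\label{lem:round}
Let $\alpha\in(1,\alpha_p]$ and $\gamma\in(0,1/10]$, and put
\[
M=\frac{3^p+1-2\alpha}{\alpha-1},\qquad A=\frac{1/\gamma+M+5}{\gamma}.
\]
Suppose that we are given a fractional solution $(x,y)$, radii $R_u$ such that $x_u$ is supported on $\Ball(u,3R_u)$, and a number $T>0$ with
\[
\alpha\cost_i(x)+5\gamma\sum_u w_i(u)(9R_u)^p\,e_u\le T\qquad\text{for all }i.
\]
Then one can find in polynomial time a set $C\subseteq F$ with $\cost_i(C)\le(1+\gamma)T$ for all $i$ and
\[
|C|\le y(F)+M\,Q(y)+A\ell\ln(1+1/\gamma).
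\]
\end{lemma}

\subsection{Putting everything together}
Let $\eta\in(0,1/10]$ be sufficiently small in terms of $\eps$. Choose $\tau\le1/100$ with $(1+30\tau)^p\le1+\eta$, and set
\[
\theta=\tau^p,\qquad \zeta=\eta\theta^2/3^p,\qquad \gamma=\eta\theta^2/(10\cdot9^p).
\]
Take $(x,y)$ and the radii from Lemma~\ref{lem:prep}. For every $i$,
\begin{equation}\label{eq:params}
\cost_i(x)\le(1+\eta)B,\qquad
\zeta\sum_u w_i(u)(3R_u)^pe_u\le\eta B,\qquad
5\gamma\sum_u w_i(u)(9R_u)^pe_u\le\frac{\eta B}{2}.
\end{equation}
Let $A_0$ be the value of $A$ for $\alpha=\alpha_p$, in which case $M=0$. Put $t_0=2\ell+A_0\ell\ln(1+1/\gamma)=O(\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Apply Lemma~\ref{lem:round} with $\alpha=\alpha_p$ and $T=(\alpha_p(1+\eta)+\eta)B$. We get at most $k+t_0$ centers, and every group has cost at most $(1+O(\eta))\alpha_p\OPT^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
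We distinguish two cases.

\paragraph{The solution is far from integral: $Q(y)\ge t_0/\zeta$.}
For each $c$, multiply $y_c$ and all $x_{uc}$ by $1-\zeta(1-y_c)$, and denote the new opening vector by $\hat y$. Then $\hat y(F)=y(F)-\zeta Q(y)\le k+2\ell-t_0$, and point $u$ loses $\zeta e_u$ units of its assignment.

The $\hat y$-mass of $\Ball(u,3R_u)$ is at least $1$: coordinates equal to $1$ do not change, and $(1-\zeta)(1+\theta)\ge1$ because $\zeta\le\theta/2$. So we can reassign the missing $\zeta e_u$ units within this ball and get a fractional solution $(\hat x,\hat y)$. By~\eqref{eq:params}, $\cost_i(\hat x)\le(1+2\eta)B$. Since $1-\hat y_c\le(1+\zeta)(1-y_c)$, we also have $\hat e_u\le(1+\zeta)e_u+\zeta e_u\le2e_u$.

Apply Lemma~\ref{lem:round} to $(\hat x,\hat y)$ with $\alpha=\alpha_p$ and $T=(\alpha_p(1+2\eta)+\eta)B$. By the choice of $t_0$, it returns at most $k$ centers. Their objective is at most $(1+O(\eta))\alpha_p^{1/p}\OPT\le(3+\eps)\OPT$.

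\paragraph{The solution is almost integral: $Q(y)<t_0/\zeta$.}
Apply Lemma~\ref{lem:round} to $(x,y)$ with $\alpha=1+\eta$ and $T=((1+\eta)^2+\eta)B$. Here $M$ and $A$ are constants and $Q(y)=O(\ell)$. We therefore get a $(1+O(\eta))$-approximate solution with $k+O(\ell)$ centers. If it has more than $k$ centers, apply Theorem~\ref{thm:close} with accuracy $\eta$. This takes time $2^{O(\ell)}n^{O(1)}$ and gives the factor $3+O(\eta)\le3+\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prep}}\label{sec:prep}
We find tight, well-separated clumps of roughly unit mass and contract each to one center. The selection of clumps is a variant of the filtering of \citet{CGTS}; such clumps also receive special treatment in \citet{BGHLWW} and \citet{OpenAI}.

Let $(\bar x,\bar y)$ be an optimal LP solution in which every point uses its nearest unit of mass:
\begin{equation}\label{eq:nearest}
\bar x_{uc}>0\ \text{ and }\ \bar x_{uc'}<\bar y_{c'}\quad\Longrightarrow\quad d(u,c)\le d(u,c').
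\end{equation}
In particular, $\bar x_u(\Ball(u,r))=\min\{1,\bar y(\Ball(u,r))\}$. Define
\[
r_u=\Bigl(\sum_c\bar x_{uc}\,d(u,c)^p\Bigr)^{1/p},\qquad
R_u=\min\{r:\bar y(\Ball(u,r))\ge1+\theta\}.
\]
The radius $R_u$ is finite since $k\ge2$. Moreover, $|R_u-R_v|\le d(u,v)$, and $\bar x_u$ is supported on $\Ball(u,R_u)$.

Call $v$ \emph{isolated} if $r_v<\tau^2R_v$, and call $K_v=\Ball(v,\tau R_v)$ its \emph{core}. Let $\mu_v=\bar x_v(K_v)=\min\{1,\bar y(K_v)\}$. By Markov's inequality,
\begin{equation}\label{eq:markov}
1-\mu_v\le\bigl(r_v/(\tau R_v)\bigr)^p<\theta.
\end{equation}
Scan the isolated points in nondecreasing order of $r_v$. Make $v$ a \emph{leader} if $K_v$ is disjoint from the cores of all earlier leaders. We say that a point $u$ is \emph{near} a leader $v$ if $d(u,v)\le R_v/3$. In that case $\frac23R_v\le R_u\le\frac43R_v$.

\begin{claim}\label{cl:near}
Every point is near at most one leader, and every isolated point $u$ is near a leader $v$ with $r_v\le r_u$. Whenever $u$ is near $v$, we have $\sum_c\bar x_{vc}\,d(u,c)^p\le(1+18\tau)^pr_u^p$.
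\end{claim}
\begin{proof}
Let $u$ be near $v$. The ball $\Ball(u,d(u,v)+\tau R_v)$ contains $K_v$, so both $\bar x_u$ and $\bar x_v$ put at least $1-\theta$ on it. It lies inside $\Ball(v,(2/3+\tau)R_v)$, so its $\bar y$-mass is less than $1+\theta$. Summing $\min\{\bar x_{uc},\bar x_{vc}\}\ge\bar x_{uc}+\bar x_{vc}-\bar y_c$ over the ball gives
\begin{equation}\label{eq:common}
\sum_c\min\{\bar x_{uc},\bar x_{vc}\}\ge1-3\theta.
\end{equation}
Thus $\bar x_u(K_v)\ge1-4\theta>1/2$. The cores of leaders are disjoint, so $v$ is unique.

If $u$ is isolated, then $K_u$ meets the core of a leader $v$ with $r_v\le r_u$, possibly $v=u$. Then $d(u,v)\le\tau(2R_v+d(u,v))$, so $u$ is near $v$.

For the last statement, note that $r_v\le\frac32r_u$. We have just shown this for isolated $u$, and otherwise $r_u\ge\tau^2R_u\ge\frac23\tau^2R_v\ge\frac23r_v$. Minkowski's inequality for the measure in~\eqref{eq:common} gives $(1-3\theta)^{1/p}d(u,v)\le r_u+r_v$, so $d(u,v)\le3r_u$.

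Take a maximal coupling of $c\sim\bar x_v$ and $c'\sim\bar x_u$. The event $c\ne c'$ has probability at most $3\theta$. On this event $\bar x_{vc'}<\bar x_{uc'}\le\bar y_{c'}$, so $d(v,c)\le d(v,c')$ by~\eqref{eq:nearest}, and hence $d(u,c)\le d(u,c')+2d(u,v)$. By Minkowski's inequality,
\[
\bigl(\E\,d(u,c)^p\bigr)^{1/p}\le r_u+6r_u(3\theta)^{1/p}\le(1+18\tau)r_u.\qedhere
\]
\end{proof}

Let $x'_u=\bar x_v$ if $u$ is near a leader $v$, and $x'_u=\bar x_u$ otherwise. Given a distribution $\lambda^v$ on $K_v$ for every leader $v$, define $x_{uc}=x'_u(K_v)\lambda^v_c$ for $c\in K_v$, and $x_{uc}=x'_{uc}$ outside the cores of leaders.

Consider first $\lambda^v_c=\bar x_{vc}/\mu_v$. If $u$ is near $v$, then $x_u$ and $x'_u$ agree on $K_v$. Otherwise, the distances from $u$ to the centers in $K_v$ differ by a factor of at most $(1+3\tau)/(1-3\tau)\le1+7\tau$. As $(1+7\tau)(1+18\tau)\le1+30\tau$, this choice satisfies
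\[
\cost_i(x)\le(1+30\tau)^pB\qquad\text{for all }i\in[\ell].
\]
These are $\ell$ linear constraints on $\lambda$. As in \citet{GSV}, we pass to a vertex of the feasible region. The number of its positive coordinates exceeds the number of leaders by at most $\ell$. Hence the distributions $\lambda^v$ that are not point masses have total support size at most $2\ell$.

Define $x$ using this vertex. On the support of $\lambda^v$, set $y_c=\mu_v$ if $\lambda^v$ is a point mass and $y_c=1$ otherwise. Set $y_c=0$ on the rest of $K_v$, and $y_c=\bar y_c$ outside the cores of leaders. Since $x'_u(K_v)\le\mu_v$, the pair $(x,y)$ is a fractional solution, and item 1 holds.

For item 2, observe that $x'_u$ is supported on $\Ball(u,2R_u)$, because $R_v+R_v/3\le2R_u$ when $u$ is near $v$. If a core $K_v$ meets this ball, then $R_v\le3R_u+\tau R_v$, so the diameter of $K_v$ is at most $2\tau R_v\le R_u$. Therefore $K_v\subseteq\Ball(u,3R_u)$, which proves the statement about the support. Furthermore, the core of each leader keeps its mass or contains a center with $y_c=1$. Together with $\bar y(\Ball(u,R_u))\ge1+\theta$, this proves item 2.

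For item 3, it suffices to show that $R_u^pe_u\le r_u^p/\theta^2$. If $u$ is not isolated, this follows from $e_u\le1$. Otherwise, $u$ is near a leader $v$ with $r_v\le r_u$, and it assigns $\mu_v$ units to centers with $y_c\ge\mu_v$. So $e_u\le2(1-\mu_v)$, and~\eqref{eq:markov} gives $R_u^pe_u\le2(4/3)^pr_u^p/\theta\le r_u^p/\theta^2$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}
We keep $x$ fixed and modify $y$. Call a center \emph{open}, \emph{closed} or \emph{fractional} according to whether $y_c=1$, $y_c=0$ or $0<y_c<1$. A fractional center will keep its initial value until it is opened or closed, and these decisions are final.

\subsubsection{Moves and potentials}
For a fractional center $f$, we describe its nearest unit of current mass by numbers $\pi_{fc}\in[0,1]$, indexed by the centers with $y_c>0$, such that
\begin{equation}\label{eq:pi}
\pi_{ff}=1,\qquad\sum_c y_c\pi_{fc}=1,\qquad
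\pi_{fc}>0\text{ and }\pi_{fh}<1\ \Longrightarrow\ d(f,c)\le d(f,h).
\end{equation}
A \emph{move} $(c,J)$ consists of a center $c$ with $y_c>0$ and a set $J$ of fractional centers $f\ne c$ with $\pi_{fc}>0$. It opens $c$ and closes $J$. The move is \emph{trivial} if $c$ is already open and $J=\varnothing$. The total mass is at least $1$ initially and after every move, so $\pi$ can always be recomputed.

Let $D_u=(9R_u)^p$, and let $\beta_u$ be the minimum of $D_u$ and the values $d(u,c)^p$ over open centers $c$. Define
\[
\psi_u=\sum_{f:\,y_f>0}x_{uf}\min\{\alpha\,d(u,f)^p,\beta_u\}+\sum_{f:\,y_f=0}x_{uf}\,\beta_u,
\qquad
\Gamma_u=D_u\sum_{f:\,y_f>0}x_{uf}(1-y_f).
\]
The \emph{slack} of group $i$ is
\[
\sigma_i=(1+\gamma)T-\sum_u w_i(u)(\psi_u+5\gamma\Gamma_u).
\]
Initially $\sigma_i\ge\gamma T$. With $g(s)=s+Ms(1-s)$, our potential is
\[
\Phi=G+A\sum_{i=1}^\ell\ln\frac{(1+\gamma)T}{\sigma_i},\qquad\text{where}\quad G=\sum_cg(y_c).
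\]

\begin{claim}\label{cl:step}
If some center is fractional and all slacks are positive, then one can find in polynomial time a nontrivial move that keeps all slacks positive and does not increase $\Phi$.
\end{claim}

Let us first deduce the lemma. After at most $|F|$ such moves, $y$ is the indicator vector of a set $C$. The logarithms in $\Phi$ are nonnegative, so $|C|$ is at most the initial value of $\Phi$. This is the claimed bound on $|C|$.

Next, $d(u,C)\le9R_u$. This is clear if no center in the support of $x_u$ is ever closed. Otherwise, consider the first move $(c,J)$ that closes such a center $f$. Before this move, the support of $x_u$ has mass at least $1$ and lies within distance $6R_u$ of $f$. Hence $d(f,c)\le6R_u$ by~\eqref{eq:pi}, and $d(u,c)\le9R_u$. It follows that $\psi_u=\beta_u=d(u,C)^p$ at the end. Since $\sigma_i>0$, we get $\cost_i(C)\le(1+\gamma)T$.

It remains to prove Claim~\ref{cl:step}.

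\subsubsection{The average move}
Consider the following finite measure on moves. For each $c$ with $y_c>0$, it gives
\begin{itemize}
\item[(I)] weight $y_c$ to the random move $(c,J)$, where $J$ contains each fractional $f\ne c$ independently with probability $\pi_{fc}$;
\item[(II)] weight $My_c$ to the move $(c,\varnothing)$.
\end{itemize}
For the rest of this section, $\E$ denotes the weighted sum over moves (we do not normalize), and $\Delta$ denotes the change caused by a move. A fractional center $f$ is opened with total weight $(1+M)y_f$ and closed with total weight $1-y_f$. Therefore
\[
\E\,\Delta g(y_f)=(1+M)y_f\bigl(1-g(y_f)\bigr)-(1-y_f)g(y_f)=-M^2y_f^2(1-y_f).
\]
In both cases the term of $f$ in $\Gamma_u$ disappears, and the two weights add up to at least $1$. Thus
\begin{equation}\label{eq:easy}
\E\,\Delta G\le0,\qquad\E\,\Delta\Gamma_u\le-\Gamma_u.
\end{equation}
For $M=0$, the next claim is essentially the potential argument of \citet{BGHLWW}.

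\begin{claim}\label{cl:drift}
For every point $u$, we have $\E\,\Delta\psi_u\le0$.
\end{claim}
\begin{proof}
We omit the index $u$ and write $a_c=d(u,c)^p$. Let $S=\{f:y_f>0,\ \alpha a_f<\beta\}$. Every $f\in S$ is fractional and satisfies $x_f\le y_f$. With $m=x(S)$ and $V=\sum_{f\in S}x_fa_f$, we have
\[
\psi=\alpha V+(1-m)\beta .
\]
Since $m\beta\ge\alpha V$, it follows that $m\psi\ge\alpha V$.

A move $(c,J)$ replaces $\beta$ with $\min\{\beta,a_c\}$. Afterwards, the coefficient of every $x_f$ in $\psi$ is at most $\min\{\beta,a_c\}$, and it can have grown only if $f\in S\cap J$. This gives two bounds:
\begin{equation}\label{eq:two}
\Delta\psi\le a_c-\psi,\qquad\qquad
\Delta\psi\le\sum_{f\in S\cap(J\cup\{c\})}x_f\bigl(\min\{\beta,a_c\}-\alpha a_f\bigr).
\end{equation}
Let $z_c=x_c$ for $c\in S$ and $z_c=0$ otherwise. Moves of type (II) never increase $\psi$. By the first bound, they contribute at most
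\[
M\sum_cz_c(a_c-\psi)=M(V-m\psi)\le-M(\alpha-1)V.
\]

For type (I), split the weight $y_c$ into $z_c$ and $y_c-z_c$. By the first bound in~\eqref{eq:two}, the first parts contribute at most $V-m\psi$. By the second bound, the second parts contribute at most $\sum_{f\in S}x_fI_f$, where
\[
I_f=\sum_c(y_c-z_c)\,\pi_{fc}\,(b_f-\alpha a_f),\qquad b_f=\max_{c:\,\pi_{fc}>0}\min\{\beta,a_c\}.
\]
By~\eqref{eq:pi},
\[
\sum_c(y_c-z_c)\pi_{fc}=(1-m)+\sum_{h\in S}x_h(1-\pi_{fh}).
\]
If $\pi_{fh}<1$, then every $c$ with $\pi_{fc}>0$ has $d(u,c)\le d(u,f)+d(f,h)\le2d(u,f)+d(u,h)$. By convexity, $b_f\le3^{p-1}(2a_f+a_h)$ for such $h$. Using also $b_f\le\beta$ and $\alpha\le\alpha_p\le2\cdot3^{p-1}$, we obtain
\[
I_f\le(1-m)(\beta-\alpha a_f)+\sum_{h\in S}x_h\bigl((2\cdot3^{p-1}-\alpha)a_f+3^{p-1}a_h\bigr).
\]
So the moves of type (I) contribute at most
\begin{align*}
V-m\psi+(1-m)(m\beta-\alpha V)+(3^p-\alpha)mV
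&=(1-\alpha)V+(3^p-\alpha)mV\\
&\le(3^p+1-2\alpha)V=M(\alpha-1)V.
\end{align*}
Adding the contribution of type (II) proves the claim.
\end{proof}

\subsubsection{Proof of Claim~\ref{cl:step}}
\paragraph{Pricing a move.}
Let $N^0_u(c)\ge0$ be the decrease of $\psi_u+5\gamma\Gamma_u$ caused by opening $c$ alone. Once $c$ is open, closing $f$ raises $\psi_u$ by an amount $P_u(c,f)\in[0,x_{uf}D_u]$ and lowers $5\gamma\Gamma_u$ by $N^1_u(f)=5\gamma D_ux_{uf}(1-y_f)$. These amounts do not depend on which other centers are closed. Hence a move $(c,J)$ changes $\psi_u+5\gamma\Gamma_u$ by exactly $P_u-N_u$, where
\[
P_u=\sum_{f\in J}P_u(c,f),\qquad N_u=N^0_u(c)+\sum_{f\in J}N^1_u(f).
\]
Opening $f$ also removes its term from $\Gamma_u$, so $N^1_u(f)\le N^0_u(f)$.

Give point $u$ the price $A\sum_iw_i(u)/\sigma_i$, computed before the move. Dropping the index $u$ from any of the above quantities denotes its price-weighted sum over all points. Define
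\[
\val(c,J)=\Delta G+(1+2\gamma)P-(1-2\gamma)N.
\]
Let $s_i=-\Delta\sigma_i/\sigma_i$. Then $A\sum_is_i=P-N$ and $A\sum_i|s_i|\le P+N$. If $P+N\le\gamma A$, then $|s_i|\le\gamma$, so the slacks stay positive and $-\ln(1-s_i)\le s_i+\gamma|s_i|$. Therefore
\begin{equation}\label{eq:second}
P+N\le\gamma A\quad\Longrightarrow\quad\Delta\Phi\le\val(c,J)-\gamma(P+N).
\end{equation}

\paragraph{A very profitable opening.}
Suppose that $N^0(c)>2$ for some $c$. Then $(c,\varnothing)$ is nontrivial and has $s_i\le0$ for all $i$. It satisfies
\[
\Delta\Phi\le1-A\sum_i\ln(1+|s_i|)\le1-A\ln(1+2/A)\le0,
\]
and we are done. From now on, assume that $N^1(c)\le N^0(c)\le2$ for all $c$ with $y_c>0$.

\paragraph{A move of nonpositive value.}
A fractional center $f$ is closed with weight $1-y_f$, so $\E P_u\le\Gamma_u$. By~\eqref{eq:easy} and Claim~\ref{cl:drift},
\[
\E N_u\ge\E P_u+5\gamma\Gamma_u\ge(1+5\gamma)\E P_u.
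\]
Since $(1-2\gamma)(1+5\gamma)\ge1+2\gamma$ and $\E\,\Delta G\le0$, we get $\E\val\le0$. Trivial moves have value $0$, and nontrivial moves have positive total weight. Hence some nontrivial move has $\val\le0$.

The value is additive: $\val(c,J)=\val(c,\varnothing)+\sum_{f\in J}v(c,f)$, where $\val(c,\varnothing)\le1$ and
\[
v(c,f)=-g(y_f)+(1+2\gamma)P(c,f)-(1-2\gamma)N^1(f).
\]
Let $J_c$ be the set of fractional $f\ne c$ with $\pi_{fc}>0$ and $v(c,f)\le0$. If $(c,J)$ is nontrivial and has nonpositive value, then so does $(c,J_c)$. Indeed, $J_c$ minimizes the value, and if $c$ is open, then $\val(c,\varnothing)=0$ forces $J_c\ne\varnothing$. We find such a move $(c,J_c)$ by trying every $c$.

\paragraph{Truncating the move.}
If $(c,J_c)$ has $P+N\le1/\gamma$, we perform it and apply~\eqref{eq:second}. Otherwise, start from $J=\varnothing$, for which $P+N\le2$, and add elements of $J_c$ one at a time until $P+N\ge1/\gamma$. Each $f\in J_c$ has $P(c,f)\le g(y_f)+N^1(f)\le M+3$, so it adds at most $M+5$ to $P+N$. The resulting move is nontrivial and has $1/\gamma\le P+N\le\gamma A$. Also, $\val(c,J)\le\val(c,\varnothing)\le1$. By~\eqref{eq:second}, $\Delta\Phi\le0$. This proves Claim~\ref{cl:step} and Lemma~\ref{lem:round}. \qed

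\section{Closing centers in single-exponential time}\label{sec:close}
\subsection{Selecting vectors}
\begin{lemma}\label{lem:select}
Let $z^0,z^1,\dots,z^N\in\mathbb{R}^\ell_{\ge0}$, $1\le t\le N$, and $\eps\in(0,1/2]$. For $D\subseteq[N]$, write $z(D)=z^0+\sum_{j\in D}z^j$. In time $(1/\eps)^{O(\ell)}N^{O(1)}$, one can find a $t$-element set $D$ that minimizes $\|z(D)\|_\infty$ up to a factor $1+\eps$.
\end{lemma}

We may assume that $\eps\le1/4$ is a power of two and aim for a factor $1+O(\eps)$. For an integer $h\ge0$ and reals $a<s<b$, let
\[
\varphi(h,a,s,b)=h+\frac{8}{\eps}\,2^{-h}\Bigl(\frac1{s-a}+\frac1{b-s}\Bigr).
\]
In our application, $a$ is a coordinate of a partial solution, $b$ is the bound that it must obey, and $s$ is a number with $h$ fractional bits that separates them.

\begin{claim}\label{cl:phi}
Let $a<s<b$, $s\in2^{-h}\mathbb{Z}$, and $z\ge0$. Put $a'=a+z$ and $b'=b+(1+2\eps)z$. There are $h'\ge h$ and $s'\in2^{-h'}\mathbb{Z}$ such that $a'<s'<b'$ and $\varphi(h',a',s',b')\le\varphi(h,a,s,b)$.
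\end{claim}
\begin{proof}
As long as the second summand of $\varphi$ exceeds $2$, increase $h$ by one; this decreases $\varphi$. Let $h'$ be the final value and $\delta=2^{-h'}$. Then $\delta\le\eps\sigma/4$ for both gaps $\sigma\in\{s-a,\,b-s\}$.

Obtain $s'$ by rounding $s+(1+\eps)z$ to an adjacent multiple of $\delta$, at random and without bias. A gap $\sigma$ becomes $\bar\sigma+\xi$, where $\bar\sigma=\sigma+\eps z$, $\E\xi=0$, and $|\xi|\le\delta\le\bar\sigma/2$. In particular, it stays positive. Since $s$ is a multiple of $\delta$, we have $\E\xi^2\le\delta(1+\eps)z\le2\delta z$. Hence
\[
\E\,\frac1{\bar\sigma+\xi}
=\frac1{\bar\sigma}+\E\,\frac{\xi^2}{\bar\sigma^2(\bar\sigma+\xi)}
\le\frac1{\bar\sigma}+\frac{4\delta z}{\bar\sigma^3}
\le\frac1{\bar\sigma}+\frac{\eps z}{\sigma\bar\sigma}
=\frac1\sigma .
\]
So $\varphi$ does not increase in expectation, and one of the outcomes is as required.
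\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Let $D^*$ be an optimal set. The case $z(D^*)=0$ is trivial. Otherwise, $\|z(D^*)\|_\infty$ lies between some input entry and $t+1$ times that entry, so we can guess it up to a factor $1+\eps$. After scaling, it suffices to find $D$ with $\|z(D)\|_\infty\le1+4\eps$ under the assumption $\|z(D^*)\|_\infty\le1$.

Let $h_0=\log_2(16/\eps^2)$ and $H=(h_0+1)\ell$. A \emph{label} is a pair $(h,s)$, where $h\in\mathbb{Z}^\ell_{\ge0}$, $\sum_ih_i\le H$, and $s_i\in2^{-h_i}\mathbb{Z}\cap(0,2]$ for all $i$. The number of labels is at most $\binom{H+\ell}{\ell}2^{H+\ell}=(1/\eps)^{O(\ell)}$.

We compute families $\mathcal{F}(j,m)$ of $m$-element subsets of $[j]$, starting from $\mathcal{F}(0,0)=\{\varnothing\}$. The candidates for $\mathcal{F}(j,m)$ are the sets in $\mathcal{F}(j-1,m)$ and the sets $D\cup\{j\}$ with $D\in\mathcal{F}(j-1,m-1)$. For each label $(h,s)$, among the candidates with $z(D)<s$ coordinatewise, if there are any, we keep one that minimizes
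\begin{equation}\label{eq:score}
\sum_i\frac{2^{-h_i}}{s_i-z_i(D)}.
\end{equation}
We output the best set in $\mathcal{F}(N,t)$. The running time is as claimed.

Let $D^*_j=D^*\cap[j]$ and $b^j_i=2\eps+(1+2\eps)z_i(D^*_j)\le1+4\eps$. We show by induction on $j$ that there are $D\in\mathcal{F}(j,|D^*_j|)$, $h\in\mathbb{Z}^\ell_{\ge0}$, and $s_i\in2^{-h_i}\mathbb{Z}$ with
\begin{equation}\label{eq:invariant}
z(D)<s<b^j,\qquad\sum_i\varphi\bigl(h_i,z_i(D),s_i,b^j_i\bigr)\le H.
\end{equation}
Note that~\eqref{eq:invariant} forces $(h,s)$ to be a label, because $\varphi\ge h_i$ and $0<s_i\le2$.

For $j=0$, start from $\varphi(h_0,0,\eps,2\eps)=h_0+1$ and apply Claim~\ref{cl:phi} to each coordinate of $z^0$. For $j\ge1$, take $D,h,s$ from step $j-1$. If $j\notin D^*$, leave them unchanged. If $j\in D^*$, add $j$ to $D$ and apply Claim~\ref{cl:phi} to each coordinate of $z^j$. In both cases we get a candidate and a label that satisfy~\eqref{eq:invariant}. The sum in~\eqref{eq:invariant} depends on $D$ only through~\eqref{eq:score}, so the set kept for this label satisfies~\eqref{eq:invariant} too. Taking $j=N$ completes the proof.
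\end{proof}

\subsection{Sparse color coding}
\begin{lemma}\label{lem:color}
Let $C\subseteq F$, let $t\ge1$, and let $L\ge2$ be a power of two. In time $2^{O(\ell L^3+t\log L)}n^{O(1)}$, one can construct a family $\mathcal{R}$ of subsets of $C$ with the following property. For all disjoint $D,D'\subseteq C$ with $|D'|\le|D|=t$ and all $W_1,\dots,W_\ell:C\setminus D\to\mathbb{R}_{\ge0}$, some $R\in\mathcal{R}$ satisfies
\[
D\subseteq R,\qquad D'\cap R=\varnothing,\qquad W_i(R\setminus D)\le\frac4L\,W_i(C\setminus D)\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Let $h$ range over a $t$-perfect hash family on $C$, and let $q$ range over all maps $[t]\to[L]$. Let $\chi$ range over an $8$-wise independent family of maps $C\to[L]$; polynomials of degree at most $7$ over a field of characteristic two give such a family of size $O((n+L)^8)$. The family $\mathcal{R}$ consists of all sets $R_1\cap R_2$, where $R_1=\{c:\chi(c)=q(h(c))\}$ and $R_2$ belongs to a $(2t+8\ell L^3)$-universal family on $C$. The time bound follows from Theorem~\ref{thm:nss}.

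Fix $h$ that is injective on $D$. Choose $\chi$ at random, and define $q$ by $q(h(c))=\chi(c)$ for $c\in D$. Then $D\subseteq R_1$. For $c\notin D$, the event $c\in R_1$ says that $\chi$ agrees on $c$ and on a particular element of $D$. These events have probability $1/L$ and are $4$-wise independent.

Fix $i$, and list $C\setminus D$ as $c_1,c_2,\dots$ in nonincreasing order of $W_i$. For $m=1,2,4,\dots$, block $m$ consists of the centers $c_j$ with $m\le j<2m$. Call it \emph{bad} if more than $2m/L$ of them lie in $R_1$. This count has mean at most $m/L$ and fourth central moment at most $m/L+3(m/L)^2\le4m^2/L$. So the block is bad with probability at most $4L^3/m^2$, and the expected total size of bad blocks is at most $\sum_m4L^3/m\le8L^3$. The other blocks contribute at most
\[
\frac2L\sum_{m=1,2,4,\dots}m\,W_i(c_m)\le\frac4L\,W_i(C\setminus D)
\]
to $W_i(R_1\setminus D)$.

For some $\chi$, the union $Z$ of the bad blocks of all groups has size at most $8\ell L^3$. It remains to pick $R_2$ that contains $D$ and avoids $D'\cup Z$.
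\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Assume $t\ge1$, and let $L\ge2$ be a constant power of two with $4\cdot3^p/L\le\eps$. Let $a(u)$ be a center of $C$ nearest to $u$. For each $R\in\mathcal{R}$ with $t\le|R|<|C|$, define nonnegative vectors
\[
z^0_i=\cost_i(C),\qquad
z^c_i=\sum_{u:\,a(u)=c}w_i(u)\bigl(d(u,C\setminus R)^p-d(u,c)^p\bigr)\quad\text{for }c\in R.
\]
Then $\cost_i(C\setminus D)\le z_i(D)$ for every $D\subseteq R$. We select $t$ centers of $R$ by Lemma~\ref{lem:select} and close them. We return the best solution over all $R$. The total time is $2^{O(\ell+t)}n^{O(1)}$.

For the analysis, let $C^*=C\setminus D$ be a best $k$-element subset of $C$, and let $a^*(u)$ be a center of $C^*$ nearest to $u$. Form $D'$ by taking, for each center of $D$, a nearest center of $C^*$. Let $W_i(c)=\sum_{u:\,a^*(u)=c}w_i(u)d(u,c)^p$ for $c\in C^*$, and take $R$ from Lemma~\ref{lem:color}.

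A point with $a(u)\notin D$ contributes $w_i(u)d(u,C^*)^p$ to $z_i(D)$. A point with $a(u)\in D$ contributes $w_i(u)d(u,C\setminus R)^p$. For such a point, $d(u,C\setminus R)\le d(u,C^*)$ unless $a^*(u)\in R$. In any case, since $D'\cap R=\varnothing$,
\[
d(u,C\setminus R)\le d(u,a(u))+d(a(u),C^*)\le2d(u,a(u))+d(u,C^*)\le3d(u,C^*).
\]
Therefore $z_i(D)\le\cost_i(C^*)+3^pW_i(R\setminus D)\le(1+\eps)\cost_i(C^*)$. Rescaling $\eps$ proves the first statement.

The second statement follows from a standard argument, used for this problem by \citet{GJ}. Take an optimal solution $O$ and replace each of its centers with a nearest center of $C$. The resulting set $C'\subseteq C$ has at most $k$ centers, and $d(u,C')\le2d(u,O)+d(u,C)$ for all $u$. By Minkowski's inequality, its objective is at most $(\rho+2)\OPT$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
A \emph{Label Cover} instance consists of a bipartite graph $(U,V,E)$ in which all vertices of $U$ have the same degree, an alphabet $\Sigma$ with $|\Sigma|\ge2$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge. A labeling $\lambda:U\cup V\to\Sigma$ satisfies the edge $uv$ if $\pi_{uv}(\lambda(u))=\lambda(v)$. In the \emph{$s$-gap problem}, we must distinguish instances in which all edges can be satisfied from those in which at most an $s$ fraction can. We use two known facts, valid for every constant $s>0$.
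\begin{itemize}
\item[(A)] Under ETH, the $s$-gap problem has no algorithm with running time $f(|U|+|V|)\,|\Sigma|^{O(1)}$ for computable $f$.
\item[(B)] The $s$-gap problem is NP-hard even when $|\Sigma|$ and all degrees are bounded by constants depending on $s$ \citep{Raz,Feige}.
\end{itemize}
Fact (A) is the Label Cover form of the theorem of \citet{GLRSW}. They show that, under ETH, no FPT algorithm parameterized by the number of variables distinguishes satisfiable 2-CSPs from those in which every assignment violates some fixed constant fraction of the constraints. To get (A), take the constraint--variable game and apply a constant number of rounds of parallel repetition \citep{Raz}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a=\lceil\rho^p\rceil$ and $s=1/(3a^2)$. Given a Label Cover instance, let $X=F=U\times\Sigma$ with all pairwise distances equal to $1$, and let $k=|X|-|U|$. Groups are subsets of $X$ with unit weights, so the cost of a group is the number of its points that are not centers. Let $\mathcal{H}$ be an $(a+1)$-perfect hash family on $\Sigma$. We create two kinds of groups:
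\begin{itemize}
\item for each $u\in U$, the group $\{u\}\times\Sigma$;
\item for each $v\in V$, each ordered tuple $(u_1,\dots,u_{a+1})$ of distinct neighbors of $v$, and each $h\in\mathcal{H}$, the group $\{(u_j,b):j\in[a+1],\ h(\pi_{u_jv}(b))=j\}$.
\end{itemize}

Suppose that $\lambda$ satisfies all edges. Open every point except the points $(u,\lambda(u))$. A group of the first kind has cost $1$. In a group of the second kind, only the index $j=h(\lambda(v))$ contributes. So $\OPT\le1$, and in a $\rho$-approximate solution every group has cost at most $a$.

Conversely, suppose that a solution with at most $k+|U|/2$ centers gives every group cost at most $a$. At least $|U|/2$ points are not centers. By the groups of the first kind, they involve a set $U'$ of at least $|U|/(2a)$ vertices. For each $u\in U'$, choose $\lambda(u)$ so that $(u,\lambda(u))$ is not a center.

For each $v\in V$, the labels $\pi_{uv}(\lambda(u))$ over the neighbors $u\in U'$ take at most $a$ distinct values. Otherwise, some $h\in\mathcal{H}$ would map $a+1$ of these values onto $[a+1]$, and the corresponding neighbors, suitably ordered, would give a group of cost $a+1$. Label $v$ with the most frequent value, and label the remaining vertices arbitrarily. This satisfies at least a $1/a$ fraction of the edges incident to $U'$, and hence at least a $1/(2a^2)>s$ fraction of all edges. Thus a $\rho$-approximation with at most $k+|U|/2$ centers solves the $s$-gap problem.

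For item 1, let $\kappa=|U|+|V|$. By Theorem~\ref{thm:nss}, $\ell\le f(\kappa)\log_2|\Sigma|$ for a polynomial $f$. Consider an algorithm with running time $2^{\ell/\omega(\ell)}n^{O(1)}$. If $\omega(\ell)\ge f(\kappa)$, then $2^{\ell/\omega(\ell)}\le|\Sigma|$. Otherwise, $\ell$ is bounded by a computable function of $\kappa$. In both cases the running time is FPT in $\kappa$, which contradicts (A).

For item 2, start from the instances in (B). Then $\ell=O(|U|)$, so $\delta\ell\le|U|/2$ for a sufficiently small constant $\delta>0$.
\end{proof}

\end{document}
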